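\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\oZ}{\overline{Z}}
\newcommand{\cL}{\mathcal{L}}

\title{Random initial conditions in fluid limits: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a density dependent birth and death process that is initially small compared with its carrying capacity. Barbour, Chigansky and Klebaner showed that, after a delay logarithmic in the carrying capacity, the density follows the fluid equation from a random starting point. We give a short proof of their theorem under the original assumptions. In the coordinate that makes the fluid equation linear, the discounted process is a martingale up to a small drift, and one application of Doob's inequality controls all stages of its growth. The argument needs no coupling, no Gr\"onwall inequality and no appeal to the classical fluid limit theorem.

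\medskip\noindent
\emph{Keywords:} birth and death process; carrying capacity; fluid limit; linearization; martingale.
\end{abstract}

\section{Introduction}

A population with limited resources is often modelled by a birth and death (BD) process $Z=Z^{(K)}$ on $\mathbb Z_+$, whose rates depend on the density $\oZ_t:=Z_t/K$. Here $K$ is a large parameter measuring the carrying capacity. At density $x$, each individual gives birth and dies at the respective non-negative rates
\begin{equation}\label{rates}
 b(x):=\lambda-r g_1(x),\qquad d(x):=\mu+r g_2(x),\qquad\text{where } r:=\lambda-\mu>0 .
\end{equation}
The functions $g_1$ and $g_2$ vanish at zero and describe the effects of crowding. For example, $g_1(x)=0$ and $g_2(x)=x$ give the stochastic logistic process.

Write $g:=g_1+g_2$. Kurtz's theorem~\cite{Kurtz} approximates $\oZ$, over a fixed time interval, by a solution of
\begin{equation}\label{ode}
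 \dot x_t=r\,v(x_t),\qquad v(x):=x(1-g(x)).
\end{equation}
When $Z_0=o(K)$, that solution is identically zero, because the population needs a time of order $\log(K/Z_0)$ to become macroscopic. Barbour, Chigansky and Klebaner~\cite{BCK} proved that the density observed from then on does converge to a solution of~\eqref{ode}. If $Z_0=1$, its initial value is random, and records the fate of the first few generations.

The usual explanation goes back to Whittle~\cite{Whittle} and Kendall~\cite{Kendall56}: the population first resembles a branching process, and later follows the differential equation. Barbour, Hamza, Kaspi and Klebaner~\cite{BHKK} justified this picture in several dimensions by a total variation coupling. The proof in~\cite{BCK} places $Z$ and a linear BD process between two further linear processes, up to a carefully chosen time of order $\log K$. It then uses a Gr\"onwall estimate on a second interval of order $\log K$, and finishes with Kurtz's theorem. Later work on diffusions~\cite{BCHK}, on discrete time models~\cite{CJK} and on two-type invasions with $C^2$ rates~\cite{BEM} also joins a coupling to a deterministic approximation.

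Here we treat the whole period of growth with a single estimate. Let $\Phi$ be the change of variable that turns~\eqref{ode} into $\dot y=ry$. We show that $e^{-rt}K\Phi(\oZ_t)$ obeys the same $L^2$ bound as the martingale of a linear BD process, uniformly in $K$. Its value is therefore essentially settled after a time that does not grow with $K$. Over such a time, $Z$ converges in law to the linear process simply because its jump rates converge.

The ingredients have precedents. The inverse of $\Phi$ already appears in~\cite{BCK}, and Baker, Chigansky, Hamza and Klebaner~\cite{BCHK} observed that it solves Schr\"oder's equation for the flow. Applying It\^o's formula in a linearizing coordinate is an established method for small noise diffusions near an unstable equilibrium; see Bakhtin~\cite{Bakhtin} and, closest to our setting, Bakhtin and Pajor-Gyulai~\cite{BPG}. A related transformation is used for stochastic growth processes by Keller, Kersting and R\"osler~\cite{KKR}. What we add is the observation that the method works for the jump process all the way down to a single individual, although $\Phi''$ may be unbounded at zero. The assumptions of~\cite{BCK} give $|\Phi''(x)|\le C/x$, and the factor $x$ in the jump rates cancels this singularity.

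\section{The main result}

Let $g^+(x):=\sup_{y\le x}|g_1(y)|+\sup_{y\le x}|g_2(y)|$. This function is understood to be finite, so that the rates are locally bounded. The assumptions are those of~\cite{BCK}:
\begin{enumerate}
\item[(i)] $g(0)=0$, and there is an $x_\infty\in(0,\infty)$ with $g(x_\infty)=1$ and $g<1$ on $(0,x_\infty)$;
\item[(ii)] $x\mapsto xg(x)$ is Lipschitz on $[0,x_\infty]$, with constant $\theta$;
\item[(iii)] $g^+(x)/x$ is integrable at $0$.
\end{enumerate}
Since $g^+$ is non-decreasing, (iii) forces $g^+(x)\to0$ as $x\to0$. Together with (ii), this makes $g$ continuous on $[0,x_\infty]$. Hence $1-g$ is bounded away from zero on compact subsets of $[0,x_\infty)$, and by (iii) we can define
\[
 H(x):=\int_0^x\frac{g(u)\,du}{u(1-g(u))},\qquad G(x):=\log x+H(x),\qquad 0\le x<x_\infty ,
\]
with $G(0)=-\infty$. We have $G'=1/v>0$ on $(0,x_\infty)$. Also $v(x)\le(1+\theta)(x_\infty-x)$ by (i) and (ii), so $G(x)\to\infty$ as $x\uparrow x_\infty$. Thus $G^{-1}$ is defined on $[-\infty,\infty)$.

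\begin{thm}[\cite{BCK}]\label{thm}
Assume \textup{(i)--(iii)}, and let $\lambda>\mu>0$ and $0\le\alpha<1$. Let $Z^{(K)}$ have the per capita rates~\eqref{rates} and start from $\lfloor K^\alpha\rfloor$, and put $t_1:=r^{-1}\log K^{1-\alpha}$. Then, as $K\to\infty$, the process $\oZ^{(K)}_{t_1+\,\cdot}$ converges weakly, in the uniform topology on bounded intervals, to the solution of~\eqref{ode} with initial value
\[
 x_0=G^{-1}(\log W_\alpha).
\]
Here $W_\alpha:=1$ for $0<\alpha<1$, while $W_0:=W$ has the distribution
\[
 \P[W=0]=\mu/\lambda,\qquad \P[W>w]=(1-\mu/\lambda)\,e^{-(1-\mu/\lambda)w},\quad w\ge0 .
\]
\end{thm}

\begin{rem}
(1) We prove convergence on every interval $[-T,T]$, so negative times are included. The proof also applies when $\mu=0$, and it uses nothing about the rates at densities $x\ge x_\infty$.

(2) Since the limit has continuous paths, weak convergence in the uniform topology is equivalent, as usual, to weak convergence in the Skorokhod space $D[-T,T]$. We use the Skorokhod metric, which is bounded by the uniform distance.
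\end{rem}

\section{A preview: the linear process}

Let $Y$ be the BD process with constant per capita rates $\lambda$ and $\mu$, and with $Y_0=1$. It does not explode, and its distribution is given by the classical formula (Kendall~\cite{Kendall48})
\[
 \P[Y_s>n]=p_s(1-p_se^{-rs})^n,\quad n\in\mathbb Z_+,\qquad\text{where } p_s:=\frac{r}{\lambda-\mu e^{-rs}} .
\]
Taking $n=\lfloor we^{rs}\rfloor$, and noting that $p_s\to1-\mu/\lambda$, we get
\begin{equation}\label{YW}
 e^{-rs}Y_s\ \xrightarrow[s\to\infty]{d}\ W .
\end{equation}
This is the only result of the present section that is needed later.

The model for our proof is the textbook argument that $e^{-rt}Y_t$ settles down quickly. This process is a martingale of mean one, with predictable quadratic variation $(\lambda+\mu)\int_0^te^{-2ru}Y_u\,du$. Doob's inequality therefore gives
\begin{equation}\label{linear}
 \E\sup_{t\ge s}\bigl(e^{-rt}Y_t-e^{-rs}Y_s\bigr)^2\ \le\ \frac{4(\lambda+\mu)}{r}\,e^{-rs}.
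\end{equation}
For the non-linear process, no such bound holds for $e^{-rt}Z_t$ in a form that reaches times beyond $t_1$ with a small error, since crowding slows the growth. The remedy is to measure the population on a different scale. In the logistic case, for instance, we shall replace $Z_t$ by $Z_t/(1-Z_t/K)$.

\section{Proof of Theorem~\ref{thm}}

The idea is to recover~\eqref{linear} in the coordinate
\[
 \Phi(x):=e^{G(x)}=xe^{H(x)},\qquad 0\le x<x_\infty .
\]
This is an increasing $C^1$ bijection from $[0,x_\infty)$ onto $[0,\infty)$, satisfying
\begin{equation}\label{Phi}
 v\,\Phi'=\Phi,\qquad \Phi'=\frac{e^{H}}{1-g}.
\end{equation}
Its inverse $\Psi(w)=G^{-1}(\log w)$ is continuous, increasing and bounded, and hence uniformly continuous. By~\eqref{Phi}, the function $t\mapsto\Psi(we^{rt})$ solves~\eqref{ode}, and solutions are unique by~(ii). The limit claimed in the theorem is thus
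\[
 x_t=\Psi(W_\alpha e^{rt}).
\]

Fix $T>0$ and $a\in(0,x_\infty)$, and put $a':=(a+x_\infty)/2$. We take $K$ so large that $\oZ_0<a$, $a+1/K\le a'$ and $t_1\ge T$. The letter $C$ denotes positive constants that may depend on $a$ and on the model, but not on $K$, on time or on the state. Define
\[
 \tau:=\inf\{t\ge0:\ \oZ_t\ge a\},\qquad
 R_t:=e^{r(t_1-t\wedge\tau)}\,\Phi(\oZ_{t\wedge\tau}).
\]
The theorem follows from two facts. The first is the analogue of~\eqref{linear}:
\begin{equation}\label{A}
 \E\sup_{t\ge s}\,(R_t-R_s)^2\ \le\ CK^{-\alpha}e^{-rs}\qquad\text{for all } s\ge0 .
\end{equation}
The second concerns fixed times only: if $\alpha=0$, then
\begin{equation}\label{B}
 R_s\ \xrightarrow[K\to\infty]{d}\ e^{-rs}Y_s\qquad\text{for each } s\ge0 .
\end{equation}
They are proved in Sections~\ref{secA} and~\ref{secB}.

To deduce the theorem, we use the standard rule for interchanging limits (Billingsley~\cite{Bill}, Theorem~3.2). For random elements of a separable metric space with metric $\rho$, it reads as follows.
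\begin{quote}
$(*)$ Suppose that $\xi_{K,n}\xrightarrow{d}\eta_n$ as $K\to\infty$ for each $n$, that $\eta_n\xrightarrow{d}\eta$, and that $\lim_n\limsup_K\P[\rho(\xi_K,\xi_{K,n})>\varepsilon]=0$ for each $\varepsilon>0$. Then $\xi_K\xrightarrow{d}\eta$.
\end{quote}

We first claim that, as $K\to\infty$,
\begin{equation}\label{R}
 R_{t_1}\xrightarrow{d}W_\alpha
 \qquad\text{and}\qquad
 \sup_{|t|\le T}|R_{t_1+t}-R_{t_1}|\xrightarrow{\P}0 .
\end{equation}
The second statement follows from~\eqref{A} with $s=t_1-T\to\infty$. If $\alpha>0$, the first follows from~\eqref{A} with $s=0$, because $R_0=K^{-\alpha}\lfloor K^\alpha\rfloor e^{H(\oZ_0)}\to1$. If $\alpha=0$, apply $(*)$ with $\xi_K=R_{t_1}$ and $\xi_{K,n}=R_n$. Its three hypotheses are supplied by \eqref{B}, \eqref{YW} and~\eqref{A}, respectively.

Now let $\tilde x_t:=\Psi(R_{t_1}e^{rt})$. By~\eqref{R} and the continuous mapping theorem, $\tilde x\xrightarrow{d}x$ on $[-T,T]$. On the event $\{\tau>t_1+T\}$, the definition of $R$ gives
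\[
 \oZ_{t_1+t}=\Psi(R_{t_1+t}\,e^{rt}),\qquad |t|\le T,
\]
while on its complement $R_{t_1+T}\ge e^{-rT}\Phi(a)$. Using~\eqref{R} and the uniform continuity of $\Psi$, we obtain, for each $\varepsilon>0$,
\begin{align*}
 \limsup_{K\to\infty}\P\Bigl[\,\sup_{|t|\le T}|\oZ_{t_1+t}-\tilde x_t|>\varepsilon\Bigr]
 &\le\limsup_{K\to\infty}\P\bigl[R_{t_1+T}\ge e^{-rT}\Phi(a)\bigr]\\
 &\le\P\bigl[W_\alpha\ge e^{-rT}\Phi(a)\bigr].
\end{align*}
The right hand side tends to zero as $a\uparrow x_\infty$, since then $\Phi(a)\to\infty$. Applying $(*)$ once more, along a sequence $a_n\uparrow x_\infty$ and with $\eta_n=\eta=x$, gives $\oZ_{t_1+\,\cdot}\xrightarrow{d}x$, as required.

\subsection{Proof of \eqref{A}}\label{secA}

By~\eqref{Phi}, we have $1/C\le\Phi'\le C$ on $[0,a']$. The function $\Phi'=\Phi/v$ is locally Lipschitz on $(0,a']$, and differentiating $v\Phi'=\Phi$ gives $v\Phi''=(1-v')\Phi'$ almost everywhere. Since $|1-v'|\le\theta$ and $v(x)\ge x/C$, it follows that $|\Phi''(x)|\le C/x$. The rescaled function $\varphi(u):=K\Phi(u/K)$ therefore satisfies
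\begin{equation}\label{phi}
 1/C\le\varphi'(u)\le C,\qquad |\varphi''(u)|\le C/u\ \text{ a.e.},\qquad 0<u\le a'K .
\end{equation}

Let $z$ be an integer with $1\le z<aK$, and write $b=b(z/K)$ and $d=d(z/K)$; both are at most $C$. By the mean value theorem, $\varphi(z\pm1)-\varphi(z)=\pm\varphi'(u_\pm)$ for some $u_\pm$ with $|u_\pm-z|<1$. Moreover,
\[
 |\varphi'(u_\pm)-\varphi'(z)|\le C/z .
\]
This follows from the first bound in~\eqref{phi} if $z=1$, and from the second if $z\ge2$. The drift and the variance rate of $\varphi(Z)$ at the state $z$ are
\[
 \cL\varphi(z)=zb\,\varphi'(u_+)-zd\,\varphi'(u_-),\qquad
 \Gamma\varphi(z)=zb\,\varphi'(u_+)^2+zd\,\varphi'(u_-)^2 .
\]
Now $z(b-d)\varphi'(z)=r\varphi(z)$ by~\eqref{Phi}, and $z\le C\varphi(z)$ by~\eqref{phi}. Hence
\begin{equation}\label{gen}
 |\cL\varphi(z)-r\varphi(z)|\le C,\qquad \Gamma\varphi(z)\le C\varphi(z).
\end{equation}
These bounds also hold at the absorbing state $z=0$, where $\varphi$, $\cL\varphi$ and $\Gamma\varphi$ all vanish.

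Since $e^{rt_1}=K^{1-\alpha}$, we have $R_t=K^{-\alpha}e^{-r(t\wedge\tau)}\varphi(Z_{t\wedge\tau})$. The stopped chain has finitely many states, so Dynkin's formula gives
\begin{equation}\label{dynkin}
 R_t=R_0+K^{-\alpha}\int_0^{t\wedge\tau}e^{-ru}(\cL\varphi-r\varphi)(Z_u)\,du+M_t ,
\end{equation}
where $M$ is a square integrable martingale with $M_0=0$ and
\[
 \langle M\rangle_t=K^{-2\alpha}\int_0^{t\wedge\tau}e^{-2ru}\,\Gamma\varphi(Z_u)\,du .
\]
By~\eqref{gen}, the total variation over $[s,\infty)$ of the integral term in~\eqref{dynkin} is at most $CK^{-\alpha}e^{-rs}$. As $R_0\le C$, taking expectations in~\eqref{dynkin} shows that $\E R_t\le C$ for all $t$. Doob's inequality and the second bound in~\eqref{gen} now yield
\[
 \E\sup_{t\ge s}\,(M_t-M_s)^2\ \le\ CK^{-\alpha}\int_s^\infty e^{-ru}\,\E R_u\,du\ \le\ CK^{-\alpha}e^{-rs}.
\]
These two estimates, combined in~\eqref{dynkin}, prove~\eqref{A}.

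\subsection{Proof of \eqref{B}}\label{secB}

Here $Z_0=Y_0=1$. Since $g^+(x)\to0$ as $x\to0$, the jump rates $zb(z/K)$ and $zd(z/K)$ of $Z$ converge, at each fixed state $z$, to the rates $\lambda z$ and $\mu z$ of $Y$.

Fix a finite sequence of states $1=z_0,z_1,\dots,z_n$. The probability that a BD process visits exactly this sequence during $[0,s]$ is a continuous function of the jump rates at these finitely many states. Its value for $Z$ therefore converges to its value for $Y$. Also, for large $K$, the sequence stays below $aK$. Summing over the sequences that end at $z$, and using Fatou's lemma, we find that
\[
 \liminf_{K\to\infty}\P[\tau>s,\ Z_s=z]\ \ge\ \P[Y_s=z],\qquad z\in\mathbb Z_+ .
\]
The right hand sides add up to one, because $Y$ does not explode. It follows that $\P[\tau>s]\to1$ and that $Z_{s\wedge\tau}\xrightarrow{d}Y_s$. Finally, $R_s=e^{-rs}\varphi(Z_s)$ on $\{\tau>s\}$, and $\varphi(z)=ze^{H(z/K)}\to z$ for each fixed $z$. This proves~\eqref{B}, and completes the proof of Theorem~\ref{thm}. \qed

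\end{document}
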